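\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\BU}{\mathbf{U}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BG}{\mathbf{G}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BW}{\mathbf{W}}
\newcommand{\BY}{\mathbf{Y}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bf}{\mathbf{f}}
\newcommand{\oU}{\overline{\BU}}
\newcommand{\oP}{\overline{\BP}}
\newcommand{\oQ}{\overline{\BQ}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
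\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Bg}{B^{\rm G}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\med}{median}

\begin{document}

\title{Conservative DG schemes on fixed meshes that preserve the velocity maximum principle of Aw--Rascle--Zhang traffic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Riemann invariants of the Aw--Rascle--Zhang (ARZ) traffic model and of its adapted pressure extension obey minimum and maximum principles. The upper bound on the velocity $v$ makes the invariant domain nonconvex, and it has been regarded as incompatible with conservation on a fixed mesh. Existing bound-preserving schemes omit this bound, give up conservation, or move the mesh with the traffic. This paper constructs explicit, strictly conservative discontinuous Galerkin (DG) schemes of arbitrarily high order on a fixed mesh whose solutions satisfy all the bounds, including $v\le v_{\max}$, at every point. Both the global and the local bounds hold without tolerance, and the time step does not degenerate near vacuum. The numerical solution may jump up to three times inside a cell, and we show that jumps inside cells cannot be avoided. The key fact is that every average of admissible states is a mixture of at most three admissible states with one common, explicitly known velocity. From it we derive a generalized Lax--Friedrichs splitting property for the convex hull of the invariant domain, with the optimal viscosity. The high order is established by error estimates for the fully discrete, limited schemes. They hold for every smooth solution under the global bounds, and for generic smooth solutions under the local bounds.
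\end{abstract}

\section{Introduction}

Second-order macroscopic traffic models describe a stream of vehicles by its density and by quantities that each driver carries along the road. A standard example is the Aw--Rascle--Zhang (ARZ) model \cite{AR,Zhang}. For road networks, where different kinds of drivers mix at junctions, it was extended to the adapted pressure (AP) ARZ model \cite{GHMW}. In both models no vehicle becomes faster than the fastest vehicle in the initial data. Standard conservative schemes lose this property at the first contact discontinuity. We show how to keep it.

\subsection{ARZ models and their bounds}

The AP ARZ model is
\begin{equation}\label{system}
\partial_t\BU+\partial_x\BF(\BU)=\mathbf 0,\qquad \BU=(\rho,y,z)^\top,\qquad \BF(\BU)=v\BU,
\end{equation}
on $\Omega_0:=\{\rho>0,\ z>0\}$. Here $w=y/\rho$, $c=z/\rho$, $v=w-p$, and
\[
p=\frac{v_{\rm ref}}{\gamma}c^\kappa\rho^\gamma\quad\text{if }\gamma>0,\qquad\qquad p=v_{\rm ref}\log\rho\quad\text{if }\gamma=0,
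\]
with $v_{\rm ref}>0$. We allow every real $\kappa$. The original ARZ model is the case $c\equiv1$. We call $m=(w,c)$ the \emph{markers} and write $R=(v,w,c)$ for the Riemann invariants. In smooth solutions the markers are transported with speed $v$, and $v$ is transported with speed $v-\sigma(v,w)$, where
\[
\sigma(v,w):=\gamma(w-v)\quad\text{if }\gamma>0,\qquad\qquad \sigma(v,w):=v_{\rm ref}\quad\text{if }\gamma=0 .
\]

A \emph{box} is a set $B=[v^-,v^+]\times M$ with $M=[w^-,w^+]\times[c^-,c^+]$ and $c^->0$. Its intervals may be single points. It defines the invariant domain
\[
\cI(B):=\{\BU\in\Omega_0:\ R(\BU)\in B\},
\]
which we always assume nonempty. Solutions of \eqref{system} with data in $\cI(B)$ remain there \cite{AR,BR}. This gives \emph{global} bounds when $B$ contains the range of the initial data. It gives \emph{local} bounds when $B$ contains the range, at any earlier time, over a domain of dependence. Because of the constraint $v\le v^+$, the set $\cI(B)$ is in general not convex.

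\subsection{Bound-preserving schemes}

High-order bound-preserving (BP) schemes usually rely on convexity, through scaling limiters \cite{ZS}, flux limiters \cite{HAS,Xu}, or geometric quasilinearization \cite{WS}. For ARZ models there is also a negative result. Betancourt et al.\ \cite[Proposition 4.1]{BBCDF} showed that the cell averages of a conservative scheme with a consistent two-point flux cannot remain in $\cI(B)$; see also \cite[Theorem 2.1]{CCWXY}. Three responses have been developed.

Chalons and Goatin \cite{CG}, and later the authors of \cite{BBCDF}, keep all the bounds by random sampling. Their schemes are of first order and are not strictly conservative.

Chen, Cui, Wu and Xiong \cite{CCWX}, whose work is our starting point, keep conservation and high order but drop the bound $v\le v^+$. For $\kappa\ge\gamma+1$, their oscillation-eliminating discontinuous Galerkin (OEDG) schemes preserve the convex set
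\[
\Omega(B):=\{\BU\in\Omega_0:\ v\ge v^-,\ m\in M\},
\]
with local bounds relaxed by a relative amount $\sqrt{\Delta x}$. The proof uses a generalized Lax--Friedrichs (LF) splitting property in the sense of \cite{Wu}. The viscosity that it requires is unbounded when one of two neighboring states approaches vacuum.

Finally, Chen, Cui, Wu, Xiong and Yu \cite{CCWXY} recover $v\le v^+$ in conservative WENO schemes for $2\times2$ Temple systems. Their mesh has to move with the velocity $v$.

It remains to decide whether all the bounds, conservation, and high order can be achieved together on a fixed mesh. The negative result does not settle this. It constrains cell averages, and the cell averages of the exact solution leave $\cI(B)$ as well. We therefore keep the averages in the convex hull of $\cI(B)$, and keep the numerical solution itself in $\cI(B)$.

\subsection{Contributions}

The results of this paper are the following.
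\begin{itemize}
\item We describe the convex hull $\cK(B)$ of $\cI(B)$ and prove a generalized LF splitting property for it. The viscosity is optimal and stays bounded near vacuum, and no condition on $\kappa$ is needed (Theorem \ref{thm:GLF}).

\item We determine what piecewise polynomials can achieve. With a clipped velocity in the flux, the OEDG schemes preserve $\cK(B)$, which is the smallest possible set (Theorem \ref{thm:OEDG}). No conservative method whose solution is continuous in each cell preserves $\cI(B)$ (Proposition \ref{prop:nogo}).

\item Our main result is a family of explicit, strictly conservative schemes of any degree on a fixed mesh that preserve the whole nonconvex domain $\cI(B)$ at every point. The global and local bounds hold exactly (Theorems \ref{thm:global} and \ref{thm:local}).

\item We prove that these schemes converge with arbitrarily high order while the bounds are enforced (Theorem \ref{thm:error} and Proposition \ref{prop:RKDG}). Under the global bounds this holds for all smooth solutions. Under the local bounds it holds when the initial invariants have only critical points of finite order.
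\end{itemize}

Several ingredients have precedents. Mixtures of drivers with a common velocity underlie the homogenized model of Bagnerini and Rascle \cite{BR}. A flux with a capped velocity appears as a traffic model in \cite{CMR}. Discontinuous reconstructions inside cells were used in \cite{Harten,DL}.

Section \ref{sec:hull} studies the convex hull, and Section \ref{sec:poly} treats polynomial solutions. Section \ref{sec:scheme} presents the new schemes and proves their BP property. Section \ref{sec:error} contains the error estimates.

\section{Invariant domains and their convex hulls}\label{sec:hull}

Let $\tau(v,m)$ be the value of $1/\rho$ at velocity $v$ and markers $m$:
\[
\tau(v,m)=\Big(\frac{v_{\rm ref}\,c^\kappa}{\gamma(w-v)}\Big)^{1/\gamma}\quad\text{if }\gamma>0,\qquad\qquad
\tau(v,m)=e^{(v-w)/v_{\rm ref}}\quad\text{if }\gamma=0 .
\]
For $\gamma>0$ and $v\ge w$ we set $\tau=+\infty$, and we agree that $0\cdot\infty=0$. Then $\tau$ is continuous with values in $(0,\infty]$. It is nondecreasing in $v$, and $\partial_v\tau=\tau/\sigma>0$ where it is finite. The inverse of $R$ is
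\[
\cU(v,m):=(1,m)^\top/\tau(v,m),\qquad \tau(v,m)<\infty .
\]
Hence $\cI(B)$ is bounded. It is also connected, being the image of the convex set $B\cap\{\tau<\infty\}$. Define
\begin{gather*}
\cK(B):=\conv\cI(B),\qquad \cG(B):=\conv\{(\BU,\BF(\BU)):\BU\in\cI(B)\},\\
V_B(\BU):=\med\{v^-,v(\BU),v^+\}.
\end{gather*}
No closures are taken, so $\cK(B)\subset\Omega_0$. We will use the standard fact that the mean of an integrable function with values in a convex subset of $\mathbb R^3$ lies in that subset.

\begin{lemma}[mixtures with a common velocity]\label{lem:mix}
For $\BU\in\Omega_0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\BU\in\cK(B)$.
\item[(ii)] There are finitely many $\mu_i>0$ and $m_i\in M$ such that
\begin{equation}\label{eq:mix}
\BU=\sum_i\mu_i(1,m_i)^\top,\qquad \sum_i\mu_i\tau(v^-,m_i)\le1\le\sum_i\mu_i\tau(v^+,m_i).
\end{equation}
\item[(iii)] $\BU$ is a convex combination of at most three states of $\cI(B)$, all with velocity $V_B(\BU)$.
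\end{enumerate}
In particular, $(\BU,V_B(\BU)\BU)\in\cG(B)$ for every $\BU\in\cK(B)$.
\end{lemma}

\begin{proof}
By the Fenchel--Bunt theorem \cite{HL}, a point in the convex hull of a connected subset of $\mathbb R^d$ is a convex combination of $d$ points of that subset. So (i) gives $\BU=\sum_i\theta_i\BU_i$ with $\theta_i>0$, $\sum_i\theta_i=1$, and at most three states $\BU_i=\cU(v_i,m_i)\in\cI(B)$. For $\mu_i=\theta_i\rho_i$ we have $\sum_i\mu_i\tau(v_i,m_i)=1$. The monotonicity of $\tau$ yields (ii) with at most three terms.

Now assume (ii), and let $m=m(\BU)$ and $V=V_B(\BU)$. Then $m\in M$. If $V=v(\BU)$, then $\BU\in\cI(B)$ and we are done. Otherwise define, for $s\in[0,1]$,
\[
m_i(s):=m+s(m_i-m)\in M,\qquad f(s):=\sum_i\mu_i\tau(V,m_i(s)).
\]
Note that $\sum_i\mu_i(1,m_i(s))^\top=\BU$ for every $s$, and that $f(0)=\tau(V,m)/\tau(v(\BU),m)$. If $v(\BU)>v^+$, then $f(0)<1\le f(1)$. If $v(\BU)<v^-$, then $f(0)>1\ge f(1)$. In both cases $f(s)=1$ for some $s$. For this $s$ the numbers $\theta_i':=\mu_i\tau(V,m_i(s))$ are finite and sum to one, and
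\[
\BU=\sum_i\theta_i'\,\cU(V,m_i(s)).
\]
Thus (ii) implies (i). Applied to a representation with at most three terms, the same construction gives (iii). Clearly (iii) implies (i) and the last assertion.
\end{proof}

In the parameter range of \cite{CCWX}, membership in $\cK(B)$ can be tested by a formula. For $m\in M$ let $\xi=(w^+-w)/(w^+-w^-)$ and $\zeta=(c-c^-)/(c^+-c^-)$, with $0/0:=0$, and put
\begin{align*}
\widehat\tau(m):={}&\min\{\xi,\zeta\}\,\tau(v^+,w^-,c^+)+(\xi-\zeta)_+\,\tau(v^+,w^-,c^-)\\
&+(\zeta-\xi)_+\,\tau(v^+,w^+,c^+)+(1-\max\{\xi,\zeta\})\,\tau(v^+,w^+,c^-).
\end{align*}
The four weights form a probability distribution on the corners of $M$ with mean $m$.

\begin{lemma}\label{lem:explicit}
If $\gamma=0$ or $\kappa\ge\gamma+1$, then $\cK(B)=\{\BU\in\Omega(B):\ \rho\,\widehat\tau(m)\ge1\}$.
\end{lemma}

\begin{proof}
The function $(X,Y)\mapsto X^aY^{-b}$ is convex on the positive quadrant if $a\ge b+1>1$. Hence $\tau(v,\cdot)$ is convex for $\gamma>0$ and $\kappa\ge\gamma+1$, and it is obviously convex for $\gamma=0$.

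Let $\BU$ satisfy \eqref{eq:mix}. Jensen's inequality gives $\rho\tau(v^-,m)\le1$, so $\BU\in\Omega(B)$. Split each $m_i$ into a convex combination of the corners of $M$. By convexity this does not decrease $\sum_i\mu_i\tau(v^+,m_i)$. It remains to see that $\widehat\tau(m)$ is the largest mean of $\tau(v^+,\cdot)$ over distributions on the corners with mean $m$. This is clear if $\widehat\tau(m)=\infty$ or $\xi=0$. Otherwise $\tau(v^+,\cdot)=D(w)A(c)$ is finite on $M$, with $D$ nonincreasing and $A$ nondecreasing. A distribution is determined by its mass $t\le\min\{\xi,\zeta\}$ at $(w^-,c^+)$. The mean of $\tau(v^+,\cdot)$ is affine in $t$, with slope $(D(w^-)-D(w^+))(A(c^+)-A(c^-))\ge0$. So $t=\min\{\xi,\zeta\}$ is optimal.

Conversely, let $\BU\in\Omega(B)$ and $\rho\widehat\tau(m)\ge1$. If $v(\BU)\le v^+$, then $\BU\in\cI(B)$. Otherwise apply the construction of Lemma \ref{lem:mix} to the corner distribution. In this case it uses only the second inequality in \eqref{eq:mix}.
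\end{proof}

\begin{remark}
In the setting of Lemma \ref{lem:explicit}, suppose that $\tau$ is finite on $B$. Then $\rho\widehat\tau(m)$ is the minimum of two linear functions of $\BU$, so $\cK(B)$ is $\Omega(B)$ cut by two half-spaces. For example, let $\gamma=v_{\rm ref}=1$ and $c\equiv1$. The maximum of $v$ on $\cK(B)$ is then $v^++(\sqrt{w^+-v^+}-\sqrt{w^--v^+})^2$, while its supremum on $\Omega(B)$ is $w^+$. If instead $\gamma>0$ and $v^+\ge w^-$, the two sets differ at most on the face $w=w^+$.
\end{remark}

For two pairs $(\BU_1,\BG_1)$ and $(\BU_2,\BG_2)$, each consisting of a state and a flux, set
\[
\cS(\BU_1,\BG_1;\BU_2,\BG_2):=\frac12\Big[\BU_1+\frac{\BG_1}{\alpha}+\BU_2-\frac{\BG_2}{\alpha}\Big],\qquad
\alpha(B):=\max\{v^+,\ \sigma(v^-,w^+)-v^-\}.
\]
The number $\alpha(B)$ bounds the characteristic speeds on $\cI(B)$ and is nondecreasing in $B$. It involves no lower bound on $\rho$.

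\begin{theorem}[generalized LF splitting]\label{thm:GLF}
If $(\BU_1,\BG_1),(\BU_2,\BG_2)\in\cG(B)$ and $\alpha\ge\alpha(B)$, then
\[
\cS(\BU_1,\BG_1;\BU_2,\BG_2)\in\cK(B).
\]
If $v^-<v^+$, $w^-<w^+$, and $\tau$ is finite on $B$, this property fails for every $0<\alpha<\alpha(B)$.
\end{theorem}

\begin{proof}
Since $\cS$ is affine in each pair, we may assume that $\BU_i=\cU(v_i,m_i)\in\cI(B)$ and $\BG_i=v_i\BU_i$. For $s\in[v^-,v^+]$ let
\[
\phi(s):=\frac{\alpha+s}{2\alpha\,\tau(s,m_1)},\qquad \psi(s):=\frac{\alpha-s}{2\alpha\,\tau(s,m_2)} .
\]
Then $\cS=\mu_1(1,m_1)^\top+\mu_2(1,m_2)^\top$ with $\mu_1=\phi(v_1)>0$ and $\mu_2=\psi(v_2)\ge0$. The function $\psi$ is nonincreasing because $\alpha\ge v^+$. The function $\phi$ is continuous and vanishes where $\tau=\infty$. Elsewhere
\begin{equation}\label{eq:phi}
\phi'(s)=\frac1{2\alpha\,\tau(s,m_1)}\Big(1-\frac{\alpha+s}{\sigma(s,w_1)}\Big),
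\end{equation}
which is nonpositive because $\alpha+s\ge\sigma(v^-,w^+)\ge\sigma(s,w_1)$. Therefore
\[
\mu_1\tau(v^-,m_1)+\mu_2\tau(v^-,m_2)\le\frac{\alpha+v^-}{2\alpha}+\frac{\alpha-v^-}{2\alpha}=1 .
\]
In the same way $\mu_1\tau(v^+,m_1)\ge\frac{\alpha+v^+}{2\alpha}$ and $\mu_2\tau(v^+,m_2)\ge\frac{\alpha-v^+}{2\alpha}$. These two inequalities also hold when $\tau$ is infinite, since $\mu_2=0$ forces $\alpha=v^+$. Lemma \ref{lem:mix} gives $\cS\in\cK(B)$.

For the optimality, suppose first that $\alpha<v^+$. Take $\BU_1=\cU(v^+,w^+,c^-)$ and $\BU_2=\cU(v^+,w^-,c^-)$. Then $\mu_2<0$, so $\cS$ violates $y\le w^+\rho$. Suppose next that $\alpha<\sigma(v^-,w^+)-v^-$. Take $m_1=m_2=m=(w^+,c^-)$, $v_2=v^-$, and $v_1$ slightly larger than $v^-$. By \eqref{eq:phi} we have $\phi'(v^-)>0$, so the density of $\cS$ exceeds $\phi(v^-)+\psi(v^-)=1/\tau(v^-,m)$. As $m$ is a corner of $M$, all markers in a representation \eqref{eq:mix} of $\cS$ would equal $m$. The first inequality there would then fail.
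\end{proof}

For states of $\cI(B)$, the first assertion reflects the familiar interpretation of $\cS$ as the average of a Riemann fan \cite{GP}. Lemma \ref{lem:mix} supplies the flux $V_B(\BU)\BU$ that extends it to all of $\cK(B)$.

We record a consequence. Let $\ell(\BU)=\Bn\cdot\BU+s$ be nonnegative on $\cK(B)$, and let $\alpha\ge\alpha(B)$. Using the theorem with the two pairs in both orders gives
\begin{equation}\label{eq:dual}
|\Bn\cdot(\BG_1-\BG_2)|\le\alpha\big(\ell(\BU_1)+\ell(\BU_2)\big)\qquad\text{for }(\BU_i,\BG_i)\in\cG(B).
\end{equation}

\section{Polynomial DG methods for ARZ models}\label{sec:poly}

Let $I_j=[x_{j-1/2},x_{j+1/2})$ be cells of length $h$, and let $t_n=n\Delta t$ and $\lambda=\Delta t/h$. The domain is periodic unless stated otherwise. A bar denotes a cell average. The space $\mathbb V_h^k$ consists of the $\mathbb R^3$-valued piecewise polynomials of degree at most $k$, where $k\ge1$, and $\Pi$ is the $L^2$ projection onto it. The DG operator $\cL$ is defined by
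\begin{equation}\label{eq:DG}
\int_{I_j}\cL(\BP)\cdot\varphi\,{\rm d}x=\int_{I_j}\BF(\BP)\cdot\varphi_x\,{\rm d}x-\BF^{\tt LF}_{j+\frac12}\cdot\varphi^-_{j+\frac12}+\BF^{\tt LF}_{j-\frac12}\cdot\varphi^+_{j-\frac12},\qquad\varphi\in\mathbb V_h^k,
\end{equation}
where $\BF^{\tt LF}=\frac12[\BF(\BP^-)+\BF(\BP^+)-\alpha(\BP^+-\BP^-)]$. To define $\cL$ on all of $\mathbb V_h^k$, we set $\BF=\mathbf 0$ outside $\Omega_0$ and truncate the velocity in $\BF$ to $[v^--1,v^++1]$, where $v^\pm$ are the global bounds.

The BP-OEDG scheme of \cite{CCWX} advances \eqref{eq:DG} by a strong-stability-preserving Runge--Kutta (RK) method. After each stage it applies the damping of \cite{PSW}, and then scales the polynomial toward its average so that the values at the Gauss--Lobatto nodes are admissible. Neither operation changes cell averages. The Gauss--Lobatto rule is exact for degree $k$ and has normalized weights $\omega_1,\dots,\omega_L$. We write $\omega=\omega_1=\omega_L$.

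\begin{theorem}\label{thm:OEDG}
In the BP-OEDG scheme, replace $\BF$ by $\BG(\BU):=V_B(\BU)\BU$ in the numerical flux, and let the scaling enforce $\cK(B)$. Suppose that $\alpha\ge\alpha(B)$ and $\alpha\lambda\le\omega$. If the nodal values lie in $\cK(B)$ at time $t_n$, then they lie in $\cK(B)$ at time $t_{n+1}$.
\end{theorem}

\begin{proof}
We use the decomposition of \cite{ZS}. Let $\BP_{j,l}$ be the nodal values in $I_j$, and let $\cS^\pm$ be the value of $\cS$ at the states $\BP^\pm_{j-1/2}$, $\BP^\pm_{j+1/2}$ and their fluxes $\BG$. A forward Euler step produces the average
\[
\sum_{l=2}^{L-1}\omega_l\BP_{j,l}+(\omega-\alpha\lambda)(\BP_{j,1}+\BP_{j,L})+\alpha\lambda\,(\cS^-+\cS^+).
\]
By Lemma \ref{lem:mix} and Theorem \ref{thm:GLF}, this is a convex combination of points of $\cK(B)$. Each RK stage is a convex combination of earlier stages and such steps, so its averages lie in $\cK(B)$. An admissible scaling factor therefore exists at every stage.
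\end{proof}

No smaller set is possible, since every point of $\cK(B)$ is a cell average of some initial datum with values in $\cI(B)$. The next result shows that $\cI(B)$ is out of reach for polynomials even if the datum is represented exactly. It extends the convexity argument of \cite{BBCDF,CCWXY} to any stencil and any time discretization.

\begin{proposition}\label{prop:nogo}
Let $\BU_L,\BU_R$ have the same velocity $v_*>0$, the same $c$, and $w_L\ne w_R$. Let $B$ be the smallest box containing their invariants. On the road $[0,1)$ let $\BU_0$ jump from $\BU_L$ to $\BU_R$ at a cell interface $x_*$. Suppose that $\BU_h$ takes values in $\cI(B)$ and satisfies the balance
\[
\int_0^1\BU_h\,{\rm d}x=\int_0^1\BU_0\,{\rm d}x+t\,\big(\BF(\BU_L)-\BF(\BU_R)\big).
\]
If $v_*t/h$ is not an integer, then $\BU_h$ is discontinuous inside some cell.
\end{proposition}

\begin{proof}
Let $\chi(w)$ be the affine interpolant of $\tau(v_*,w,c)$ at $w_L$ and $w_R$. Then $\ell(\BU):=\rho\chi(w)-1$ is affine in $\BU$. On $\cI(B)$ it equals $\rho(\chi-\tau)$. Since $\tau$ is strictly convex in $w$, it is nonnegative there and vanishes only at $\BU_L$ and $\BU_R$. The balance reads
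\[
\int_0^1\BU_h\,{\rm d}x=(x_*+v_*t)\BU_L+(1-x_*-v_*t)\BU_R,
\]
so $\int_0^1\ell(\BU_h)\,{\rm d}x=0$. Hence $\BU_h\in\{\BU_L,\BU_R\}$ almost everywhere, and the set $\{\BU_h=\BU_L\}$ has measure $x_*+v_*t$. If $\BU_h$ were continuous inside every cell, this measure would be a multiple of $h$.
\end{proof}

\section{High-order methods preserving all the bounds}\label{sec:scheme}

Let $\BU_0$ be measurable with values in $\cI(\Bg)$ for a box $\Bg$. We assume throughout that
\begin{equation}\label{eq:CFL}
\alpha\ge\alpha(\Bg),\qquad \alpha\lambda\le\tfrac12 .
\end{equation}
The scheme is built on a \emph{predictor} $\Phi:\mathbb V_h^k\to\mathbb V_h^k$. This is one full time step of any explicit conservative method with a finite stencil, such as an RKDG or OEDG method. Thus
\[
\overline{(\Phi\BP)}_j=\oP_j-\lambda\big(\widehat\BF_{j+\frac12}-\widehat\BF_{j-\frac12}\big)
\]
for some fluxes $\widehat\BF_{j\pm1/2}$ computed from $\BP$. The predictor need not respect any bounds.

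We also fix $\delta\in[0,\frac12]$ and a point $\BU^\natural$ in the relative interior of $\cK(\Bg)$, and set
\[
\cT\BU:=(1-\delta)\BU+\delta\BU^\natural,\qquad \BG^\natural:=V_{\Bg}(\BU^\natural)\BU^\natural .
\]
The default is $\delta=0$, for which $\cT$ is the identity. A small positive $\delta$ is used only in Theorem \ref{thm:error}(a). It moves the solution into the hull and does not relax any bound.

At time $t_n$ we have an auxiliary polynomial $\BP^n\in\mathbb V_h^k$ and the numerical solution $\BU_h^n$. Their cell averages are related by $\oU_j^n=\cT\oP_j^n$.

\subsection{Global and local invariant domains}

Let $b_j^n$ be the smallest box containing $R(\BU_h^n(x))$ for all $x\in I_j$. For the step from $t_n$ to $t_{n+1}$, choose boxes $B_j$ with
\begin{equation}\label{eq:boxes}
b_{j-1}^n\cup b_j^n\cup b_{j+1}^n\subset B_j\subset\Bg .
\end{equation}
The \emph{global scheme} takes $B_j=\Bg$. The \emph{local scheme} takes the smallest such box and $\delta=0$. Only $\BP^n$ and the six endpoints of each $b_j^n$ need to be stored.

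\subsection{Limiter and reconstruction}

Compute $\widetilde\BP=\Phi\BP^n$ and its fluxes $\widehat\BF$. Define $\BG_j:=V_{b_j^n}(\oU_j^n)\,\oU_j^n$ and
\[
\BF^{\tt L}_{j+\frac12}:=\tfrac12\big[\BG_j+\BG_{j+1}-\alpha(\oU^n_{j+1}-\oU^n_j)\big],\qquad
\BF^{\tt H}_{j+\frac12}:=(1-\delta)\widehat\BF_{j+\frac12}+\delta\BG^\natural .
\]
As in \cite{HAS}, we test each interface separately. A vector $\Bf$ is \emph{admissible} at $x_{j+1/2}$ if
\begin{equation}\label{eq:adm}
\oU_j^n-2\lambda(\Bf-\BG_j)\in\cK(B_j)\quad\text{and}\quad \oU_{j+1}^n+2\lambda(\Bf-\BG_{j+1})\in\cK(B_{j+1}).
\end{equation}

\paragraph{Step 1: update the averages.}
Let $\BF_{j+1/2}=\BF^{\tt H}_{j+1/2}$ if this flux is admissible. Otherwise take any admissible point of the segment from $\BF^{\tt L}_{j+1/2}$ to $\BF^{\tt H}_{j+1/2}$, found for instance by a fixed number of bisections. Set
\begin{equation}\label{eq:update}
\oU_j^{n+1}:=\oU_j^n-\lambda\big(\BF_{j+\frac12}-\BF_{j-\frac12}\big).
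\end{equation}

\paragraph{Step 2: update the polynomial.}
On $I_j$ let $\mathbf D$ be $\widetilde\BP$ minus its average, and set $\BP^{n+1}:=\cT^{-1}\oU_j^{n+1}+\vartheta\mathbf D$. Here $\vartheta\in[0,1]$ is chosen so that
\begin{equation}\label{eq:scale}
\oU_j^{n+1}+\tfrac12\vartheta(1-\delta)\mathbf D\in\cK(B_j)
\end{equation}
at the $k+1$ Gauss--Lobatto nodes, with $\vartheta=1$ whenever possible. This weakened form of the limiter in \cite{ZS} serves only to keep $\BP^{n+1}$ bounded.

\paragraph{Step 3: reconstruct the solution.}
Let $\pi$ be the componentwise clipping of $\mathbb R^3$ onto $B_j$. For a shift $a\in\mathbb R^3$ put
\[
\BQ_a(x):=\cU\Big(\pi\big(R(\BP^{n+1}(x))+a\big)\Big),\qquad x\in I_j .
\]
We say that $\BQ_a$ is defined if this formula makes sense on the closure of $I_j$. It is then continuous with values in $\cI(B_j)$. Use the first case that applies.
\begin{enumerate}
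\item[(i)] For some $|a|_\infty\le h$, the function $\BQ_a$ is defined and $\oQ_a=\oU_j^{n+1}$. Set $\BU_h^{n+1}=\BQ_a$ on $I_j$.
\item[(ii)] $\BQ_0$ is defined. Let $\theta$ be the smallest of $1,\frac12,\frac14,\dots$ such that
\[
\BZ(\theta):=\oQ_0+\theta^{-1}\big(\oU_j^{n+1}-\oQ_0\big)\in\cK(B_j).
\]
Write $\BZ(\theta)=\sum_{i\le3}\theta_i\BZ_i$ with $\BZ_i\in\cI(B_j)$, as in Lemma \ref{lem:mix}(iii). Let $\BU_h^{n+1}$ be $\BQ_0$, compressed affinely onto the left subinterval of length $(1-\theta)h$, followed by the constants $\BZ_i$ on subintervals of lengths $\theta\theta_ih$.
\item[(iii)] Otherwise, proceed as in (ii) with $\theta=1$ and $\BZ(1)=\oU_j^{n+1}$.
\end{enumerate}

The computation starts from $\BP^0=\Pi\BU_0$. If $\delta=0$, we take $\BU_h^0=\BU_0$. If $\delta>0$, we obtain $\BU_h^0$ from Step 3 with the box $\Bg$, the polynomial $\BP^0$, and the averages $\cT\oP_j^0\in\cK(\Bg)$. All nonlinear equations in the scheme are confined to one cell or one interface and have at most three unknowns when Lemma \ref{lem:explicit} applies. For other $\kappa$, the representation in Lemma \ref{lem:mix} is still a local problem of fixed size.

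\subsection{Proving the BP property}

\begin{lemma}\label{lem:low}
If $\BU_h^n$ takes values in $\cI(\Bg)$, then $\BF^{\tt L}_{j+1/2}$ is admissible for every $j$.
\end{lemma}

\begin{proof}
We have $\oU_j^n\in\cK(b_j^n)$, so $(\oU_j^n,\BG_j)\in\cG(b_j^n)$ by Lemma \ref{lem:mix}. By \eqref{eq:boxes} and Theorem \ref{thm:GLF}, the state $\cS=\cS(\oU_j^n,\BG_j;\oU_{j+1}^n,\BG_{j+1})$ lies in $\cK(B_j)\cap\cK(B_{j+1})$. For $\Bf=\BF^{\tt L}_{j+1/2}$, the two states in \eqref{eq:adm} equal
\[
(1-2\alpha\lambda)\oU_j^n+2\alpha\lambda\,\cS\qquad\text{and}\qquad(1-2\alpha\lambda)\oU_{j+1}^n+2\alpha\lambda\,\cS .
\]
They are convex combinations by \eqref{eq:CFL}.
\end{proof}

\begin{theorem}[global BP property]\label{thm:global}
Assume \eqref{eq:CFL}. For every degree $k$, every predictor, and every choice of boxes \eqref{eq:boxes}, the scheme is well defined for all $n$. It is strictly conservative:
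\begin{equation}\label{eq:cons}
\int_{I_j}\BU_h^{n+1}\,{\rm d}x=\int_{I_j}\BU_h^n\,{\rm d}x-\Delta t\,\big(\BF_{j+\frac12}-\BF_{j-\frac12}\big).
\end{equation}
The function $\BU_h^{n+1}$ has at most three jumps inside each cell, and
\begin{equation}\label{eq:BP}
\BU_h^{n+1}(x)\in\cI(B_j)\subset\cI(\Bg)\qquad\text{for every }x\in I_j .
\end{equation}
In particular, $\rho>0$ and the lower and upper bounds on $v$, $w$ and $c$ hold everywhere.
\end{theorem}

\begin{proof}
Suppose that $\BU_h^n$ takes values in $\cI(\Bg)$. Then boxes satisfying \eqref{eq:boxes} exist, and Lemma \ref{lem:low} shows that Step 1 can be carried out. By \eqref{eq:adm},
\[
\oU_j^{n+1}=\tfrac12\big[\oU_j^n-2\lambda(\BF_{j+\frac12}-\BG_j)\big]+\tfrac12\big[\oU_j^n+2\lambda(\BF_{j-\frac12}-\BG_j)\big]\in\cK(B_j).
\]
Hence $\vartheta=0$ satisfies \eqref{eq:scale}, and $\BZ(1)\in\cK(B_j)$. In case (ii) we have $\oQ_0\ne\oU_j^{n+1}$, since otherwise case (i) would apply. As $\cK(B_j)$ is bounded, a smallest $\theta$ exists.

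In each case all values of $\BU_h^{n+1}$ on $I_j$ lie in $\cI(B_j)$, and there are at most four continuous pieces. The average is $\oU_j^{n+1}$; in case (ii) this follows from $(1-\theta)\oQ_0+\theta\BZ(\theta)=\oU_j^{n+1}$. This proves \eqref{eq:cons} and \eqref{eq:BP}. The same argument covers the initial reconstruction when $\delta>0$, and induction completes the proof.
\end{proof}

\begin{theorem}[local BP property]\label{thm:local}
Assume \eqref{eq:CFL}, and let $\cN_j=I_{j-1}\cup I_j\cup I_{j+1}$. For each $R_i\in\{v,w,c\}$, the local scheme satisfies
\[
\inf_{\cN_j}R_i(\BU_h^n)\le R_i(\BU_h^{n+1}(x))\le\sup_{\cN_j}R_i(\BU_h^n)\qquad\text{for all }x\in I_j,\ n\ge0 .
\]
\end{theorem}

\begin{proof}
The infima and suprema are the endpoints of the smallest box in \eqref{eq:boxes}. Apply \eqref{eq:BP}.
\end{proof}

In particular, if $v$ is constant on $\cN_j$, it keeps exactly that value on $I_j$. A contact discontinuity therefore generates no spurious velocity wave, although it may spread over several cells that contain mixtures.

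\begin{remark}
Suppose that a boundary or coupling condition supplies a state in $\Omega_0$ outside the end of a road, as for the networks in \cite{CCWX}. Place this state in a ghost cell, enlarge $\Bg$ to contain its invariants, and impose \eqref{eq:adm} only for the interior cell. As long as \eqref{eq:CFL} holds for the enlarged box, both theorems hold on that road with the same proofs.
\end{remark}

\section{Error estimates}\label{sec:error}

Let $\BU$ be a smooth periodic solution of \eqref{system} on $[0,T]$ with values in $\Omega_0$. Let $\Bg$ be the \emph{smallest} box containing $R(\BU_0)$, so that $\BU$ touches all six bounds. Let $\bA$ be the affine hull of $\cK(\Bg)$ and $\bA_0$ its direction space. Applying \eqref{eq:dual} to affine functions that vanish on $\bA$, we see that any two fluxes occurring in $\cG(\Bg)$ differ by an element of $\bA_0$.

We keep $\alpha\ge\alpha(\Bg)$ and $\lambda$ fixed, with
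\begin{equation}\label{eq:CFL2}
\alpha\lambda\le\omega/4,\qquad\omega=\frac1{k(k+1)}\le\frac12 .
\end{equation}
Here $\omega$ is the end weight of the $(k+1)$-point Gauss--Lobatto rule. Constants are independent of $h$, $j$, $n$, $\delta$ and $\varepsilon$, and $h$ is always sufficiently small.

Let $\BP_*^n=\Phi^n\Pi\BU_0$ be the solution of the predictor alone, with fluxes $\widehat\BF_*^n$. We say that the predictor \emph{has accuracy} $\varepsilon$, where $h^{k+1}\le\varepsilon\le h$, if up to time $T$
\begin{equation}\label{eq:A}
|\BP_*^n(x)-\BU(x,t_n)|\le\varepsilon,\qquad
\Big|\widehat\BF^n_{*,j+\frac12}-\frac1{\Delta t}\int_{t_n}^{t_{n+1}}\BF(\BU(x_{j+\frac12},t))\,{\rm d}t\Big|\le\varepsilon,
\end{equation}
and both differences lie in $\bA_0$. The last condition is void when $\bA=\mathbb R^3$. Proposition \ref{prop:RKDG} provides such predictors of every order.

\subsection{The limiter}

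The pair
\[
(\BW,\Bf):=\big(\cT\BU,\ (1-\delta)\BF(\BU)+\delta\BG^\natural\big)
\]
satisfies $\BW_t+\Bf_x=\mathbf 0$ and takes values in $\cG(\Bg)$. In the spirit of \cite{WS}, we test membership in $\cK(B_j)$ by affine functions. Let $\mathcal H_j$ be the set of all $\ell(\BU)=\Bn\cdot\BU+s$ with $\Bn\in\bA_0$ and $|\Bn|=1$ that are nonnegative on $\cK(B_j)$. By the separation theorem, a point of $\bA$ lies in $\cK(B_j)$ if every $\ell\in\mathcal H_j$ is positive at it.

\begin{lemma}\label{lem:inactive}
For every $C_*$ there is $C^*$ with the following property. Let the predictor have accuracy $\varepsilon$, and let $\BP^n=\BP_*^n$. Suppose that, for every $j$,
\begin{enumerate}
\item[(i)] $(\BW,\Bf)$ is within $C_*\varepsilon$ of $\cG(B_j)$ on $I_j\times[t_n,t_{n+1}]$;
\item[(ii)] for every $\ell\in\mathcal H_j$, the average of $\ell(\BW(\cdot,t_n))$ over $I_j$ is at least $C^*\varepsilon$.
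\end{enumerate}
Then $\BP^{n+1}=\BP_*^{n+1}$.
\end{lemma}

\begin{proof}
Fix $j$ and $\ell\in\mathcal H_j$, and let $g=\ell(\BW)$. Let $\bar g(t)$ be its average over $I_j$, and use the subscripts $\pm$ for values at $x_{j\pm1/2}$. By (i), $g\ge-C\varepsilon$. The Gauss--Lobatto rule has positive weights and error $O(h^{2k})$, and $h^{2k}\le\varepsilon$. Hence
\[
\omega(g_++g_-)\le\bar g+C\varepsilon .
\]
By the conservation law, (i) and \eqref{eq:dual},
\[
h|\bar g'|=|\Bn\cdot(\Bf_+-\Bf_-)|\le\alpha(g_++g_-)+C\varepsilon .
\]
For a suitable $C'$, the function $E:=\bar g+C'\varepsilon\ge0$ therefore satisfies $g_\pm\le E/\omega$ and $|E'|\le\alpha E/(\omega h)$. By \eqref{eq:CFL2},
\[
e^{-1/4}E(t_n)\le E(t)\le e^{1/4}E(t_n),\qquad t_n\le t\le t_{n+1}.
\]
Now apply \eqref{eq:dual}, with the error allowed by (i), to $(\BW_\pm,\Bf_\pm)$ and $(\oU_j^n,\BG_j)$. Averaging in time and using \eqref{eq:A} gives
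\[
2\lambda\big|\Bn\cdot(\BF^{\tt H}_{j\pm\frac12}-\BG_j)\big|\le2\alpha\lambda\Big(\frac{e^{1/4}}\omega+1\Big)\bar g(t_n)+C\varepsilon\le\frac9{10}\,\bar g(t_n)+C\varepsilon .
\]
Since $\ell(\oU_j^n)\ge\bar g(t_n)-\varepsilon$, the value of $\ell$ at the states $\oU_j^n\mp2\lambda(\BF^{\tt H}_{j\pm1/2}-\BG_j)\in\bA$ is at least $\bar g(t_n)/10-C\varepsilon$. This is positive if $C^*$ is large. So all the fluxes $\BF^{\tt H}$ are admissible, and $\oU_j^{n+1}$ is the average of $\cT\BP_*^{n+1}$.

With $\vartheta=1$, the state in \eqref{eq:scale} is $\frac12(\oU_j^{n+1}+\cT\BP_*^{n+1}(x))\in\bA$. The value of $\ell$ there is at least $\frac12e^{-1/4}\bar g(t_n)-C\varepsilon>0$. Hence $\vartheta=1$.
\end{proof}

\subsection{The complete scheme}

A smooth periodic function has \emph{type} $q$ if at every point one of its derivatives of orders $1,\dots,q$ is nonzero. A generic smooth function has type $2$, and every nonconstant analytic function has some type.

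\begin{theorem}\label{thm:error}
Assume \eqref{eq:CFL2}, and let the predictor have accuracy $\varepsilon$. The following estimates hold for $t_n\le T$.
\begin{enumerate}
\item[(a)] For every smooth solution there is $C_0$ such that the global scheme with $\delta\ge C_0\varepsilon$ satisfies
\[
\|\BU_h^n-\BU(\cdot,t_n)\|_{L^1}\le C\delta .
\]
\item[(b)] Suppose that $v(\BU_0)$ has type $q$, and that each initial marker is constant or has type $q$. If $\varepsilon=o(h^q)$, then the local scheme satisfies
\[
\|\BU_h^n-\BU(\cdot,t_n)\|_{L^\infty}\le C\varepsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\textsf{Part I: the shift.}
Suppose that $\BP^{n+1}=\BP_*^{n+1}$ and that $R(\BU(\cdot,t_{n+1}))$ is within $O(\varepsilon)$ of $B_j$ on $I_j$. Let $r=R(\BP^{n+1})$. Then $r$ and $\pi(r)$ are within $O(\varepsilon)$ of $R(\BU(\cdot,t_{n+1}))$. In particular, $\BQ_a$ is defined for all $|a|_\infty\le h$, and $\BQ_0=\BU(\cdot,t_{n+1})+O(\varepsilon)$.

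Let $J$ be the Jacobian of $R$ at $\BU(x_j,t_{n+1})$, where $x_j$ is the cell center. For functions $r',r''$ on $I_j$ that are within $O(h)$ of $R(\BU(x_j,t_{n+1}))$, the mean value theorem gives
\begin{equation}\label{eq:lin}
J\,\overline{\big(\cU(r')-\cU(r'')\big)}=\overline{r'-r''}+O(h)\,\overline{|r'-r''|}.
\end{equation}
Let $d(a)$ be the average of $\pi(r+a)-\pi(r)$. The $i$th component of this function is zero or has the sign of $a_i$. Hence $|d_i(a)|$ is the average of its modulus, and
\begin{equation}\label{eq:shift}
J(\oQ_a-\oQ_0)=d(a)+O(h)|d(a)| .
\end{equation}
Every shift accepted in case (i) of Step 3 therefore satisfies
\begin{equation}\label{eq:d}
|d(a)|\le C\,|\oU_j^{n+1}-\oQ_0| .
\end{equation}

\medskip\noindent\textsf{Part II: proof of (a).}
Hypothesis (i) of Lemma \ref{lem:inactive} holds with $C_*=0$. A ball in $\bA$ of some radius $r_0>0$ about $\BU^\natural$ lies in $\cK(\Bg)$. Thus $\ell(\BW)\ge\delta\ell(\BU^\natural)\ge\delta r_0$ for $\ell\in\mathcal H_j$, and hypothesis (ii) holds if $C_0$ is large. By induction, $\BP^n=\BP_*^n$ for all $n$.

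We now estimate the reconstruction. The argument also applies to the initial one. We have $|\oU_j^{n+1}-\oQ_0|\le C\delta$. In case (i), \eqref{eq:d} gives $\|\BQ_a-\BQ_0\|_{L^1(I_j)}\le Ch\delta$. Otherwise case (ii) applies. If $C_0$ is large, then
\[
\BZ(\delta)=\BU^\natural+\frac{1-\delta}\delta\big(\oP_j^{n+1}-\oQ_0\big)\in\cK(\Bg),
\]
because the last term lies in $\bA_0$ and is $O(\varepsilon/\delta)$. By convexity, $\BZ(\theta')\in\cK(\Bg)$ for all $\theta'\in[\delta,1]$. So the chosen $\theta$ is at most $2\delta$. The compression moves points by at most $2\delta h$, and the bounded states $\BZ_i$ occupy a length at most $2\delta h$. In both cases the $L^1$ error on $I_j$ is at most $Ch\delta$. Summing over $j$ proves (a).

\medskip\noindent\textsf{Part III: the induction for (b).}
The constant markers are reproduced exactly, so $i$ will range over the nonconstant invariants. Each $u_i:=R_i(\BU)$ is its initial value composed with a smooth flow. It therefore has type $q$ uniformly in time. Its critical points are finite in number, follow characteristics, and stay a fixed distance apart. In particular, each stencil $\cN_j$ contains at most one of them.

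There is $\eta>0$ such that, for every interval $X$ with $h/2\le|X|\le h$, every $\beta\in\mathbb R$, and every $t$,
\begin{equation}\label{eq:sublevel}
\big|\{x\in X:\ |u_i(x,t)-\beta|\le\eta h^q\}\big|\le|X|/12 .
\end{equation}
Indeed, rescale $X$ to $[0,1]$. Up to $O(h^{q+1})$, the function $u_i-\beta$ is then a polynomial of degree at most $q$, one of whose coefficients has modulus at least a fixed multiple of $h^q$. The Remez inequality gives \eqref{eq:sublevel}.

Let $\Lambda$ be a Lipschitz constant of $R$ near the range of $\BU$, and let $C_1=\Lambda+1$. We prove by induction on $n$ that $\BP^n=\BP_*^n$ and
\begin{align}
|R_i(\BU_h^n)-u_i(\cdot,t_n)|&\le C_2\varepsilon&&\text{everywhere},\label{eq:ind1}\\
R_i(\BU_h^n)&\ge u_i(\cdot,t_n)-C_1\varepsilon&&\text{at local maxima of }u_i(\cdot,t_n),\label{eq:ind2}
\end{align}
together with the symmetric inequality at local minima. The constant $C_2$ is fixed in Part V. The purpose of \eqref{eq:ind2} is to show that clipping errors at extrema do not accumulate. All the statements hold for $n=0$. Assume them at time $t_n$.

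\medskip\noindent\textsf{Part IV: the local boxes.}
Let $[\beta_i^-,\beta_i^+]$ be the $i$th interval of $B_j$. Since $\alpha\Delta t\le h/8$, every value of $u_i$ on $I_j\times[t_n,t_{n+1}]$ equals $u_i(x',t_n)$ for some $x'$ within $h/8$ of $I_j$.

If $\cN_j$ contains a local maximum of $u_i(\cdot,t_n)$, then this is the maximum over $\cN_j$, and \eqref{eq:ind2} gives $u_i(x',t_n)\le\beta_i^++C_1\varepsilon$. Otherwise $u_i(\cdot,t_n)$ increases from $x'$ toward one end of $\cN_j$, over a distance greater than $h/2$. By \eqref{eq:sublevel} it gains at least $\eta h^q$. Then \eqref{eq:ind1} and $\varepsilon=o(h^q)$ give
\begin{equation}\label{eq:slack}
u_i(x',t_n)\le\beta_i^+-\eta h^q/2 .
\end{equation}
The symmetric statements hold for $\beta_i^-$. Hence each component of $R(\BU)$ is within $C_1\varepsilon$ of its interval on $I_j\times[t_n,t_{n+1}]$. This gives hypothesis (i) of Lemma \ref{lem:inactive}.

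Next apply \eqref{eq:sublevel} with $X=I_j$ and the at most six values $\beta=\beta_i^\pm$. At each time in $[t_n,t_{n+1}]$ we find that
\begin{equation}\label{eq:half}
\beta_i^-+\eta h^q\le u_i\le\beta_i^+-\eta h^q\quad\text{for all $i$, on at least half of }I_j .
\end{equation}
At such points a ball in $\bA$ of radius $\eta'h^q$ about $\BU$ lies in $\cI(B_j)$, for a fixed $\eta'>0$. So $\ell(\BU)\ge\eta'h^q$ there for all $\ell\in\mathcal H_j$. Elsewhere $\ell(\BU)\ge-C\varepsilon$. This gives hypothesis (ii), and therefore $\BP^{n+1}=\BP_*^{n+1}$.

\medskip\noindent\textsf{Part V: closing the induction.}
Part I applies, and $|\oU_j^{n+1}-\oQ_0|\le C\varepsilon$ with $C$ independent of $C_2$. By \eqref{eq:half},
\begin{equation}\label{eq:dlow}
|d_i(a)|\ge\tfrac12\min\{|a_i|,\ \eta h^q/2\}.
\end{equation}
Consider the continuous map $a\mapsto J(\oQ_a-\oU_j^{n+1})$. Its components belonging to constant markers vanish identically, and the corresponding components of $a$ have no effect. Restrict the other components to the cube $|a_i|\le A\varepsilon$. If the constant $A$ is large, \eqref{eq:shift} and \eqref{eq:dlow} show that the $i$th component of the map has the sign of $a_i$ on the faces $a_i=\pm A\varepsilon$. By the Poincar\'e--Miranda theorem the map has a zero. So case (i) of Step 3 applies.

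Whichever shift is chosen, \eqref{eq:d} and \eqref{eq:dlow} give $|a_i|\le C\varepsilon$. This proves \eqref{eq:ind1} at time $t_{n+1}$ with a constant that does not depend on $C_2$. We take it as $C_2$.

Finally, let $x^*\in I_j$ be a local maximum of $u_i(\cdot,t_{n+1})$, with value $u^*$. At time $t_n$ this maximum lay in $\cN_j$ and had the same value. So $\beta_i^+\ge u^*-C_1\varepsilon$ by \eqref{eq:ind2}. Moreover, $\cN_j$ contained no local minimum of $u_i$. By the counterpart of \eqref{eq:slack}, no clipping occurs at $\beta_i^-$, and
\[
R_i(\BU_h^{n+1})=\min\{r_i+a_i,\beta_i^+\}\quad\text{on }I_j .
\]
Apply \eqref{eq:lin} with $r'=\pi(r+a)$ and $r''=r$. The left side vanishes because $\oQ_a=\oU_j^{n+1}=\oP_j^{n+1}$. Hence $a_i\ge\overline{r_i'-r_i}\ge-Ch\varepsilon\ge-\varepsilon$. It follows that
\[
R_i(\BU_h^{n+1}(x^*))\ge\min\{u^*-\Lambda\varepsilon-\varepsilon,\ \beta_i^+\}\ge u^*-C_1\varepsilon .
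\]
Minima are treated in the same way. This closes the induction, and \eqref{eq:ind1} gives (b).
\end{proof}

Part (a) includes smooth contact waves, where $v$ is constant and the bound $v\le v^+$ is active at every point. There the choice $\delta>0$ changes the initial cell averages by $O(\delta)$, and conservation is exact from then on. Part (b) uses the exact initial averages and loses no accuracy relative to the predictor.

\subsection{Predictors of arbitrary order}

It remains to verify \eqref{eq:A}. Sharper estimates are known for third-order time stepping \cite{LSZ}. We give a short proof that covers every order.

Fix $\nu\ge k+1$ with $\nu\equiv3\pmod4$, and let $(\hat A,\hat b,\hat c)$ be the $\nu$-stage Gauss collocation method. Its iterated form \cite{HS} is the explicit RK method
\begin{equation}\label{eq:RK}
\BY_i^0=\BP,\qquad \BY_i^l=\BP+\Delta t\sum_{i'}\hat A_{ii'}\cL(\BY_{i'}^{l-1})\quad(1\le l<\nu),\qquad
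\Phi\BP=\BP+\Delta t\sum_i\hat b_i\cL(\BY_i^{\nu-1}).
\end{equation}
Its stability polynomial is $E_\nu(X)=\sum_{l=0}^\nu X^l/l!$. We use the following result of Sun and Shu \cite{SS}. For $\nu\equiv3\pmod4$ there is $\lambda_\nu>0$ such that $\|E_\nu(X)\|\le1$ for every operator $X$ on a finite-dimensional inner product space with $\|X\|\le\lambda_\nu$ and $\langle Xe,e\rangle\le0$ for all $e$.

\begin{proposition}\label{prop:RKDG}
Let $k\ge2$, and let $\lambda$ be a sufficiently small constant. Then the predictor \eqref{eq:RK} has accuracy $\varepsilon=Ch^{k-1/2}$. Consequently, the global scheme with $\delta=h^{k-1}$ has $L^1$ error $O(h^{k-1})$ for every smooth solution. For data as in Theorem \ref{thm:error}(b) and $k>q$, the local scheme has $L^\infty$ error $O(h^{k-1/2})$.
\end{proposition}

\begin{proof}
\textsf{Part I: consistency.}
Apply \eqref{eq:RK} to $\BU(\cdot,t_n)$ with $\cL$ replaced by $\mathbf y\mapsto-\BF(\mathbf y)_x$. By induction on $l$, the resulting smooth stages satisfy
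\[
\mathbf y_i^l=\BU(\cdot,t_n+\hat c_i\Delta t)+O(\Delta t^{l+1}),
\]
together with all spatial derivatives. The result of the step is $\BU(\cdot,t_{n+1})+O(\Delta t^{\nu+1})$.

Let $\cL_n$ be the operator \eqref{eq:DG} for the linear flux $\BF'(\BU(x,t_n))e$, and let $\|\cdot\|$ be the $L^2$ norm. Inverse inequalities give $\|\cL_n\|\le C/h$. If $\mathbf y$ is one of the smooth stages and $e\in\mathbb V_h^k$ satisfies $\|e\|_\infty\le h$, then
\[
\BF(\Pi\mathbf y+e)-\BF(\mathbf y)-\BF'(\BU(\cdot,t_n))e=O(h^{k+1}+h|e|)
\]
pointwise. The jumps of $\Pi\mathbf y$ are $O(h^{k+1})$. Since $-\Pi\BF(\mathbf y)_x$ is given by \eqref{eq:DG} with $\mathbf y$ in place of $\BP$, inverse inequalities yield
\[
\|\cL(\Pi\mathbf y+e)+\Pi\BF(\mathbf y)_x-\cL_ne\|\le C(h^k+\|e\|).
\]
Let $e^n=\BP_*^n-\Pi\BU(\cdot,t_n)$, and suppose that $\|e^n\|\le h^{7/4}$. Stage by stage, the errors $\BY_i^l-\Pi\mathbf y_i^l$ have $L^2$ norm at most $C(\|e^n\|+h^{k+1})$, and hence maximum norm at most $h$. We obtain
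\begin{equation}\label{eq:rec}
\|e^{n+1}-E_\nu(\Delta t\cL_n)e^n\|\le Ch(h^k+\|e^n\|).
\end{equation}

\medskip\noindent\textsf{Part II: stability.}
The Jacobian $DR$ diagonalizes $\BF'$. So $H:=DR^\top DR$ is positive definite and $H\BF'$ is symmetric. Let
\[
\langle e,\varphi\rangle_n:=\sum_j\int_{I_j}e\cdot H(\BU(x_j,t_n))\varphi\,{\rm d}x .
\]
In $\langle\cL_ne,e\rangle_n$, freeze $\BF'$ at the cell center in each volume term and integrate exactly. Then replace $H$ and $\BF'$ in each boundary term by their values at the interface. By inverse inequalities these changes cost $O(\|e\|^2)$. What remains at each interface is $-\frac\alpha2(e^+-e^-)\cdot H(e^+-e^-)\le0$. Thus $\langle\cL_ne,e\rangle_n\le C_3\langle e,e\rangle_n$.

For small $\lambda$, the result of \cite{SS} applies to $\Delta t(\cL_n-C_3)$ and gives $\|E_\nu(\Delta t\cL_n)\|_n\le1+Ch$. Also $\|\cdot\|_{n+1}\le(1+Ch)\|\cdot\|_n$. Since $e^0=0$, \eqref{eq:rec} and Gronwall's inequality give $\|e^n\|\le Ch^k$. As $k\ge2$, this justifies the assumption $\|e^n\|\le h^{7/4}$ inductively. The errors of the solution and of the stages are therefore $O(h^{k-1/2})$ in the maximum norm. The flux $\widehat\BF_*^n$ is the Gauss average of the LF fluxes of the stages $\BY_i^{\nu-1}$. Both bounds in \eqref{eq:A} follow.

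\medskip\noindent\textsf{Part III: the affine hull.}
Let $\Bn\cdot\BU+s$ vanish on $\bA$. We claim that $\Bn\cdot\BF$, with the untruncated flux of \eqref{system}, is constant on $\bA\cap\Omega_0$. If $s=0$, then $\Bn\cdot\BF=v\,\Bn\cdot\BU=0$. If $s\ne0$, then a state of $\bA\cap\Omega_0$ is determined by its markers. Every $m\in M$ occurs in $\cI(\Bg)$, because $w^->v^-$ when $\gamma>0$. Hence $\cK(\Bg)=\cI(\Bg)$ in this case. On this set $\Bn\cdot\BF$ is constant by \eqref{eq:dual}. The set has interior points in $\bA$, so the claim follows by analyticity.

Since $\Pi\BU_0$ takes values in $\bA$, the claim and \eqref{eq:DG} show inductively that all stages take values in $\bA$. They also show that both differences in \eqref{eq:A} lie in $\bA_0$. The stated rates now follow from Theorem \ref{thm:error}.
\end{proof}

\section{Conclusion}

The velocity maximum principle of the original and the AP ARZ models is compatible with strict conservation and arbitrarily high order on a fixed mesh. Cell averages can be kept in the convex hull of the invariant domain, and every point of this hull is the average of at most three admissible states moving at one velocity. The resulting schemes satisfy all global and local bounds exactly and at every point, with a time step that does not degenerate near vacuum. They require jumps inside some cells, and no conservative fixed-mesh method with these bounds can avoid such jumps.

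Two questions are not settled here. Under the exact local bounds we have proved high order only for data of finite type, while general smooth data are covered under the exact global bounds. We have also not proved convergence to discontinuous entropy solutions, although the BP theorems apply to discontinuous data. The paper is theoretical, and the schemes have not been tested numerically.

\begin{thebibliography}{99}\small

\bibitem{AR} A. Aw, M. Rascle, Resurrection of ``second order'' models of traffic flow, SIAM J. Appl. Math. 60 (2000) 916--938.

\bibitem{BR} P. Bagnerini, M. Rascle, A multiclass homogenized hyperbolic model of traffic flow, SIAM J. Math. Anal. 35 (2003) 949--973.

\bibitem{BBCDF} F. Betancourt, R. B\"urger, C. Chalons, S. Diehl, S. Far\aa s, A random sampling method for a family of Temple-class systems of conservation laws, Numer. Math. 138 (2018) 37--73.

\bibitem{CG} C. Chalons, P. Goatin, Transport-equilibrium schemes for computing contact discontinuities in traffic flow modeling, Commun. Math. Sci. 5 (2007) 533--551.

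\bibitem{CCWX} W. Chen, S. Cui, K. Wu, T. Xiong, Bound-preserving OEDG schemes for Aw--Rascle--Zhang traffic models on networks, arXiv:2409.16269 (2024).

\bibitem{CCWXY} W. Chen, S. Cui, K. Wu, T. Xiong, B. Yu, Bound-preserving WENO schemes for Temple-class systems, arXiv:2510.04123 (2025).

\bibitem{CMR} R. M. Colombo, F. Marcellini, M. Rascle, A 2-phase traffic model based on a speed bound, SIAM J. Appl. Math. 70 (2010) 2652--2666.

\bibitem{DL} B. Despr\'es, F. Lagouti\`ere, Contact discontinuity capturing schemes for linear advection and compressible gas dynamics, J. Sci. Comput. 16 (2001) 479--524.

\bibitem{GHMW} S. G\"ottlich, M. Herty, S. Moutari, J. Weissen, Second-order traffic flow models on networks, SIAM J. Appl. Math. 81 (2021) 258--281.

\bibitem{GP} J.-L. Guermond, B. Popov, Invariant domains and first-order continuous finite element approximation for hyperbolic systems, SIAM J. Numer. Anal. 54 (2016) 2466--2489.

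\bibitem{Harten} A. Harten, ENO schemes with subcell resolution, J. Comput. Phys. 83 (1989) 148--184.

\bibitem{HL} J.-B. Hiriart-Urruty, C. Lemar\'echal, Fundamentals of Convex Analysis, Springer, 2001.

\bibitem{HS} P. J. van der Houwen, B. P. Sommeijer, Parallel iteration of high-order Runge--Kutta methods with stepsize control, J. Comput. Appl. Math. 29 (1990) 111--127.

\bibitem{HAS} X. Y. Hu, N. A. Adams, C.-W. Shu, Positivity-preserving method for high-order conservative schemes solving compressible Euler equations, J. Comput. Phys. 242 (2013) 169--180.

\bibitem{LSZ} J. Luo, C.-W. Shu, Q. Zhang, A priori error estimates to smooth solutions of the third order Runge--Kutta discontinuous Galerkin method for symmetrizable systems of conservation laws, ESAIM Math. Model. Numer. Anal. 49 (2015) 991--1018.

\bibitem{PSW} M. Peng, Z. Sun, K. Wu, OEDG: Oscillation-eliminating discontinuous Galerkin method for hyperbolic conservation laws, Math. Comp., doi:10.1090/mcom/3998.

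\bibitem{SS} Z. Sun, C.-W. Shu, Strong stability of explicit Runge--Kutta time discretizations, SIAM J. Numer. Anal. 57 (2019) 1158--1182.

\bibitem{Wu} K. Wu, Positivity-preserving analysis of numerical schemes for ideal magnetohydrodynamics, SIAM J. Numer. Anal. 56 (2018) 2124--2147.

\bibitem{WS} K. Wu, C.-W. Shu, Geometric quasilinearization framework for analysis and design of bound-preserving schemes, SIAM Rev. 65 (2023) 1031--1073.

\bibitem{Xu} Z. Xu, Parametrized maximum principle preserving flux limiters for high order schemes solving hyperbolic conservation laws: one-dimensional scalar problem, Math. Comp. 83 (2014) 2213--2238.

\bibitem{Zhang} H. M. Zhang, A non-equilibrium traffic model devoid of gas-like behavior, Transp. Res. B 36 (2002) 275--290.

\bibitem{ZS} X. Zhang, C.-W. Shu, On positivity-preserving high order discontinuous Galerkin schemes for compressible Euler equations on rectangular meshes, J. Comput. Phys. 229 (2010) 8918--8934.

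\end{thebibliography}

\end{document}
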